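\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\adc}{\alpha_{\mathrm{dc}}}
\algnewcommand\Input{\Statex \textbf{Input:}\ }

\title{Look-Ahead Search for Product-State Quantum $k$-SAT\\ in Smoothed Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider PRODSAT-QSAT($k$), the problem of deciding whether a quantum $k$-SAT instance on $n$ qubits is satisfied by a product state. A recent clause-learning algorithm for it takes time exponential in both $n$ and the search depth, and may be inconclusive. We give an algorithm that always answers correctly and that, on randomly perturbed instances, takes time $2^{o(n)}$ times a polynomial in the bit length. This holds whenever each qubit lies in more than $k$ constraints, even if the perturbation preserves a hidden rational solution or a near-solution of arbitrary accuracy. The algorithm also decides random quantum $k$-SAT instances in time $2^{O(n/\sqrt{\log n})}$ at every constant density other than the PRODSAT threshold. Above that threshold, we prove that clause learning at any fixed depth needs exponential time. Our search uses the new subexponential algorithms for sparse constraint satisfaction to look only a few levels ahead. A multi-scale estimate shows that this keeps the number of surviving regions subexponential at every depth.
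\end{abstract}

\tableofcontents

\section{Introduction}

An instance of quantum $k$-SAT is a list of projectors, each acting on $k$ out of $n$ qubits. It is satisfiable if some state lies in all of their kernels. The problem is easy for $k=2$~\cite{bravyi} and $\mathrm{QMA}_1$-complete for $k=3$~\cite{gosset}. If the state must be a product state, the problem becomes a system of multilinear equations. Such a system is always solvable when its constraints can be matched to distinct qubits~\cite{laumann,aldi}. For random instances this criterion locates a threshold density $\adc(k)$, with $\adc(3)\approx0.92$~\cite{laumann,lee}. It does not, however, certify that a given instance has no product solution, and it cannot detect a solution hidden in an overdetermined instance.

Gonz\'alez-Castillo, Lee and Laarman~\cite{gll} approach certification by bisecting the Bloch angles $D$ times and learning clauses that exclude regions. Their main theorem gives a sound algorithm with running time of order $4^{n(2D-1)}$, whose answer is UN-PRODSAT or MAYBE. General algebraic methods are conclusive and take time $2^{O(n)}$ times a polynomial in the input length~\cite{renegar}. The bounds for the faster algebraic solvers are governed by B\'ezout numbers, which are exponential here~\cite{gls,safey}. Chan and Xu~\cite{chanxu} refute random quantum $3$-SAT at a constant density. A method that excludes all states, as theirs does, cannot in general reach $\adc(k)$, because for $k\ge7$ entangled solutions survive above it (see~\cite{lee}).

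The Exponential Time Hypothesis was recently refuted~\cite{openai,anthropic}, and Gaspers~\cite{gaspers} extended the algorithms to general sparse constraint satisfaction problems (CSPs). They have since been applied to equilibrium properties of local Hamiltonians~\cite{equilibrium}. Applied directly to a depth-$D$ discretisation of an instance with $O(n)$ constraints, they take time $2^{O(nD/\sqrt{\log n})}$. We regard this immediate consequence as the state of the art. It is subexponential only for $D=o(\sqrt{\log n})$, which falls short even of inverse-polynomial precision. Our aim is to make the cost polynomial in the depth while keeping it subexponential in $n$, so that exact answers come within reach.

\paragraph{Problem definition.}
Throughout, $k\ge2$ is fixed and logarithms are binary. Constraint $j\in[m]$ consists of a support $S_j\subseteq[n]$ of size $k$ and a vector $v_j\in\mathbb{Q}(i)^{2^k}$. Supports may repeat. Scaling $v_j$ does not change its constraint, so we assume $\norm{v_j}\le1$. We write $L\ge n$ for a bound on the bit length of the instance.

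Let $\Sph\subset\mathbb{R}^3$ be the unit sphere. We identify a product state with its list of Bloch vectors $x\in\Sph^n$, and call it \emph{rational} if its coordinates are. Let $\ket{x_{S_j}}$ be the corresponding unit vector on $S_j$, and put
\[ a_j(x)=|\braket{v_j}{x_{S_j}}|. \]

\begin{definition}[PRODSAT-QSAT($k$)]
A \emph{solution} is an $x\in\Sph^n$ with $a_j(x)=0$ for all $j\in[m]$. The task is to answer PRODSAT if there is a solution, and UN-PRODSAT if there is none.
\end{definition}

We use two properties of the supports. For a set $I$ of constraints let $N(I)=\bigcup_{j\in I}S_j$. The \emph{deficiency} of $J\subseteq[m]$ is
\[ \Delta(J)=\max_{I\subseteq J}\bigl(|I|-|N(I)|\bigr),\qquad\text{and we write }\Delta=\Delta([m]). \]
By the defect form of Hall's theorem, $\Delta(J)$ is the number of constraints of $J$ missed by a maximum matching to qubits. We call $J$ \emph{$\gamma$-rigid} if every set $U\subseteq[n]$ meets the supports of at least $(1+\gamma)|U|$ constraints of $J$. By double counting, $\Delta=0$ if every qubit lies in at most $k$ constraints, and $[m]$ is $(1/k)$-rigid if every qubit lies in more than $k$.

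Our bounds are smoothed bounds in the sense of Spielman and Teng~\cite{st}. Ordinary noise makes an overdetermined instance unsatisfiable, so we also treat noise that spares one hidden state. This follows their idea of property-preserving perturbations~\cite{st2}.

\begin{definition}\label{def:smooth}
Fix the supports, and let $v_1,\dots,v_m$ be independent random vectors as above. Let $0<\sigma\le1$.
\begin{enumerate}[label=(\alph*)]
\item The instance is \emph{$\sigma$-smooth} if $\Pr[a_j(y)\le t]\le(t/\sigma)^2$ for all $j$, all $y\in\Sph^n$ and all $t\ge2^{-n}$.
\item For a fixed $x^*\in\Sph^n$, let $\delta_j(y)=\max_{i\in S_j}\norm{y_i-x_i^*}$. The instance is \emph{$\sigma$-smooth around $x^*$} if $\Pr[a_j(y)\le t\,\delta_j(y)]\le(t/\sigma)^2$ for all $j$, all $y$ with $\delta_j(y)>0$ and all $t\ge2^{-n}$.
\end{enumerate}
\end{definition}

Adding a small constant amount of noise to \emph{any} instance gives (a). Adding it only in the directions orthogonal to $x^*$ gives (b), and leaves every $a_j(x^*)$ unchanged (Lemma~\ref{lem:noise}). Thus (b) includes satisfiable instances, as well as unsatisfiable ones that miss being satisfiable by an exponentially small amount. The algorithm is not told $x^*$.

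\paragraph{Contributions.}
\begin{itemize}[leftmargin=2em]
\item We give a subdivision search whose theory solver examines $O(n)$ constraints jointly, a few levels below the current region. The exponent in the cost of a call does not depend on the depth.
\item We prove that only $2^{o(n)}$ regions survive this test at each depth, on rigid instances that are smooth around a state.
\item We prove an exponential lower bound for the method of~\cite{gll} on random instances that our algorithm refutes in subexponential time.
\end{itemize}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:full} is a randomised algorithm for PRODSAT-QSAT($k$) that always gives the correct answer, in time at most $2^{O(n)}\poly(L)$. For all fixed $\gamma,\sigma\in(0,1]$ it has the following further guarantees.
\begin{enumerate}[label=(\roman*)]
\item If $\Delta=0$, it takes time $\poly(L)$.
\item If $\Delta\ge\gamma n$ and the instance is $\sigma$-smooth, then with probability at least $1-4^{-n}$ it takes time
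\[ 2^{O(n/\sqrt{\log n})}\poly(L). \]
\item If $[m]$ is $\gamma$-rigid and the instance is $\sigma$-smooth around a rational state $x^*$, then with probability $1-O(L)2^{-n/\log n}$ it takes time
\[ 2^{O(n(\log\log n)^2/\sqrt{\log n})}\poly(L). \]
Here $L$ bounds the combined bit length of the instance and $x^*$.
\end{enumerate}
\end{theorem}

The worst-case bound and part (i) come from known results~\cite{renegar,laumann}. Parts (ii) and (iii) are, to our knowledge, the first subexponential bounds for certified answers on these instances. Part (ii) combines~\cite{gaspers} with a net argument. Part (iii) is the main new result, since no discretisation of small depth can separate its two kinds of instance. Parts (i) and (iii) together cover every regular hypergraph.

We do not obtain a subexponential worst-case bound. Proposition~\ref{prop:subset} shows that one would give a subexponential algorithm for Subset Sum.

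\paragraph{Paper outline.}
\begin{itemize}
\item Section~\ref{sec:geometry} collects estimates on the Bloch sphere and counts the regions near a given state.
\item Section~\ref{sec:tsolver} builds the look-ahead theory solver.
\item Section~\ref{sec:main} gives the algorithm and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:random} treats random instances and proves the lower bound for clause learning.
\item Section~\ref{sec:concl} lists what remains open.
\end{itemize}

\section{Geometric preliminaries}\label{sec:geometry}

The overlap of two one-qubit states is determined by their Bloch vectors:
\begin{equation}\label{eq:overlap}
|\braket{x_i}{y_i}|^2=1-\norm{x_i-y_i}^2/4.
\end{equation}
Also, the density matrix of a qubit is affine in its Bloch vector. Hence $a_j(x)^2$ agrees on $\Sph^n$ with a rational polynomial of degree at most $k$.

\begin{lemma}\label{lem:lip}
For all $x,y\in\Sph^n$, we have $|a_j(x)-a_j(y)|\le\sum_{i\in S_j}\norm{x_i-y_i}$.
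\end{lemma}
\begin{proof}
Choose phases with $\braket{x_i}{y_i}\ge0$. By \eqref{eq:overlap},
\[ \norm{\ket{x_i}-\ket{y_i}}^2=2-2\braket{x_i}{y_i}\le2-2\braket{x_i}{y_i}^2=\norm{x_i-y_i}^2/2. \]
Now replace one tensor factor at a time and use $\norm{v_j}\le1$.
\end{proof}

An \emph{$\eps$-net} of a set $A$ is a subset of $A$ that comes within distance $\eps$ of every point of $A$.

\begin{lemma}\label{lem:net}
Let $0<\eps\le1$, and let $A\subseteq\Sph$ lie within distance $r$ of a point of $\Sph$. Then $A$ has an $\eps$-net of size at most $(2r/\eps+1)^2$.
\end{lemma}
\begin{proof}
Take a maximal $\eps$-separated subset of $A$. The open caps of Euclidean radius $\eps/2$ around its points are disjoint, and each has area $\pi\eps^2/4$. They lie in a cap of area at most $\pi(r+\eps/2)^2$.
\end{proof}

We next check that Definition~\ref{def:smooth} covers the intended perturbations.

\begin{lemma}\label{lem:noise}
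Let $\norm{v_j^0}\le1/2$ be arbitrary and let $0<\eta\le2^{-k-2}$. Put $v_j=v_j^0+\eta\sum_r\xi_{j,r}w_{j,r}$, where the $\xi_{j,r}$ are independent and uniform on
\[ \{(a+ib)2^{-n}: a,b\in\mathbb{Z},\ -2^n\le a,b<2^n\}, \]
and, for each $j$, the $w_{j,r}$ are orthogonal with norms in $[1/2,1]$. Let $\sigma=2^{-k/2-3}\eta$.
\begin{enumerate}[label=(\roman*)]
\item If the $w_{j,r}$ span $\mathbb{C}^{2^k}$ for each $j$, the instance is $\sigma$-smooth.
\item If they span the orthogonal complement of $\ket{x^*_{S_j}}$ for each $j$, the instance is $\sigma$-smooth around $x^*$, and $a_j(x^*)$ is not affected by the noise.
\end{enumerate}
\end{lemma}
\begin{proof}
The noise has norm at most $\eta\,2^{(k+1)/2}\le1/2$, so $\norm{v_j}\le1$. A disc of radius $R\ge2^{-n}$ contains $\xi_{j,r}$ with probability at most $(2^{n+1}R+1)^2/4^{n+1}\le(3R/2)^2$.

In (ii), the component of $\ket{y_{S_j}}$ orthogonal to $\ket{x^*_{S_j}}$ has norm at least $\delta_j(y)/2$, by \eqref{eq:overlap}. So $|\braket{w_{j,r}}{y_{S_j}}|\ge2^{-k/2-2}\delta_j(y)$ for some $r$. Given the other noise variables, the event $a_j(y)\le t\,\delta_j(y)$ confines $\xi_{j,r}$ to a disc of radius $2^{k/2+2}t/\eta$. Its probability is therefore at most $(t/\sigma)^2$. For (i), argue in the same way with $1$ in place of $\delta_j(y)$.
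\end{proof}

If $x^*$ is rational, Gram--Schmidt orthogonalisation and scaling by powers of two give vectors $w_{j,r}$ as in (ii) with entries in $\mathbb{Q}(i)$.

We now describe the regions of the search. A state close to a grid boundary on every qubit is close to exponentially many regions, so we shift the grid at random. We use shifts with an odd denominator, as in Chan's shifted quadtrees~\cite{tchan}, because they behave well at all depths.

Fix an odd integer $p$. For each qubit $i$, draw the three coordinates of $s_i\in\mathbb{R}^3$ independently and uniformly from $\{-1-2a/p:0\le a<p\}$. The cube $s_i+[0,4]^3$ contains $\Sph$. Halving it $d$ times in each direction gives the \emph{cells of depth $d$} of qubit $i$. These are closed cubes of side $2^{2-d}$ and diameter less than $7\cdot2^{-d}$. A \emph{box} of depth $d$ is a product of $n$ cells of depth $d$, one for each qubit. The box of depth $0$ is the \emph{root}.

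To measure the distance from a state $x$ to a reference state $x^*$, fix a scale $\rho>0$. The \emph{level} $\ell_i(x,\rho)$ is the least integer $\ell\ge0$ with $\norm{x_i-x_i^*}\le2^\ell\rho$. Put
\[ T(x,\rho)=\sum_{i=1}^n\ell_i(x,\rho),\qquad u(x,\rho)=\#\{i:\ell_i(x,\rho)\ge1\}. \]
Doubling the scale lowers each positive level by one, so
\begin{equation}\label{eq:double}
T(x,2\rho)=T(x,\rho)-u(x,\rho).
\end{equation}

\begin{lemma}\label{lem:boxes}
Let $d\ge1$, $M\ge0$, $0<\theta\le1$, $p\ge2/\theta$ and $0<\rho\le\theta2^{-d}$. The expected number of boxes of depth $d$ that contain a state $x$ with $T(x,\rho)\le M$ is at most $(128/\theta)^M\exp(4\theta n)$.
\end{lemma}
\begin{proof}
For a cell $C$ of qubit $i$, let $\omega_i(C)$ be the least integer $\ell\ge0$ such that $C$ meets the closed ball of radius $2^\ell\rho$ around $x_i^*$. Each box in question satisfies $\sum_i\omega_i(C_i)\le M$. With $z=\theta/128$, their number is thus at most
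\[ z^{-M}\prod_{i=1}^n\sum_Cz^{\omega_i(C)}, \]
where $C$ ranges over the cells of depth $d$. The $n$ factors are independent.

Measure lengths in units of the side $2^{2-d}$, so that $\rho\le\theta/4$. For $\ell\ge1$, an interval of length $2^{\ell+1}\rho$ meets at most $2^{\ell-1}+2\le2^{\ell+1}$ grid intervals. The cells with $\omega_i(C)\ge1$ therefore contribute at most $\sum_{\ell\ge1}8^{\ell+1}z^\ell\le128z=\theta$.

Since $2^{d-1}$ is invertible modulo $p$, the offset of the grid in each coordinate is uniform on $p$ equally spaced residues modulo $1$. A fixed closed interval of length $2\rho\le\theta/2$ thus contains a grid point with probability at most $\theta/2+1/p\le\theta$. It meets at most two grid intervals in that case, and at most one otherwise. So the expected number of cells with $\omega_i(C)=0$ is at most $(1+\theta)^3$. Each factor has expectation at most $(1+\theta)^3+\theta\le\exp(4\theta)$.
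\end{proof}

\section{Theory solver}\label{sec:tsolver}

The theory solver relies on two known algorithms.

\begin{fact}[Renegar~{\cite[Theorem 1.1]{renegar}}]\label{fact:renegar}
A system of $s$ polynomial equations and inequalities in $\nu$ real variables, of degree at most $q\ge2$ and with integer coefficients of bit length $\tau$, can be tested for solvability in time $(sq)^{O(\nu)}\poly(\tau)$.
\end{fact}

The \emph{width} of a constraint in a finite-domain CSP is the sum of the logarithms of the domain sizes of its variables.

\begin{fact}[Gaspers~{\cite[Theorem 27]{gaspers}}, building on~\cite{anthropic,openai}]\label{fact:csp}
Suppose that the widths of the constraints of a CSP are at most $B$ and sum to at most $\Lambda$. Then its satisfying assignments can be counted deterministically in time $2^{O(\Lambda/\sqrt{\log(2+\Lambda/B)})}$, up to a factor polynomial in the size of the constraint tables.
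\end{fact}

Gaspers states this for sums of products over any commutative ring. The form above is the case of $0/1$-valued constraints over $\mathbb{Z}/2^N\mathbb{Z}$, with $2^N$ larger than the number of assignments.

Fact~\ref{fact:csp} is useful only for sparse problems. We therefore select $O(n)$ constraints that keep the two properties in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:sparse}
From the supports alone, one can compute in polynomial time a set $J\subseteq[m]$ with $|J|\le4n$ and $\Delta(J)\ge\min\{\Delta,n\}$. Moreover, for each $\gamma\in(0,1]$, the set $J$ is $\gamma$-rigid if $[m]$ is.
\end{lemma}
\begin{proof}
Let $J_1$ consist of the constraints of a maximum matching and $\min\{\Delta,n\}$ unmatched ones. Then $|J_1|\le2n$ and $\Delta(J_1)=\min\{\Delta,n\}$.

Next, assign as many constraints as possible to qubits in their supports, with at most two constraints per qubit. This is again a matching problem. Let $J_2$ be the set of assigned constraints, and put $J=J_1\cup J_2$. Both properties are preserved by adding constraints, so it remains to check that $J_2$ is rigid.

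Let $W$ be the smallest set of qubits that contains the support of every unassigned constraint and the support of every constraint assigned to a qubit of $W$. Every qubit of $W$ has two assigned constraints, since otherwise there would be an augmenting path. Take $U\subseteq[n]$. The $2|U\cap W|$ constraints assigned to $U\cap W$ have their supports inside $W$. At least $(1+\gamma)|U\setminus W|$ constraints meet $U\setminus W$. Their supports are not inside $W$, so they belong to $J_2$ and differ from the previous ones. In total, at least $(1+\gamma)|U|$ constraints of $J_2$ meet $U$.
\end{proof}

From now on, $J$ denotes this set. A state $x$ is an \emph{$\eps$-solution} if $a_j(x)\le\eps$ for all $j\in J$.

A box is \emph{consistent with constraint $j$} if its cells on $S_j$ contain points of $\Sph$ at which $a_j$ vanishes. This is a system of fixed size in $3k$ real variables, so Fact~\ref{fact:renegar} decides it in polynomial time. A box is \emph{$J$-consistent} if all its cells meet $\Sph$ and it is consistent with every $j\in J$. Different constraints may use different points of the same cell. Put $\kappa=\lceil\log(7k)\rceil$. By Lemma~\ref{lem:lip},
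\begin{equation}\label{eq:consistent}
\text{every $J$-consistent box of depth $d$ contains a $2^{\kappa-d}$-solution.}
\end{equation}

Consistency alone is too weak a filter. Even next to an isolated solution, it can leave several cells per qubit, and hence exponentially many boxes. This is the cluster problem of interval methods~\cite{du}. We avoid it by testing at a finer resolution than the one at which we branch.

Fix a \emph{look-ahead} $h$ with $1\le h\le n$. A box of depth $d$ is \emph{promising} if it contains a $J$-consistent box of depth $d+h$. Algorithm~\ref{alg:solver} tests this, and also handles boxes that are only partly refined.

\begin{algorithm}[h]
\caption{Theory solver}\label{alg:solver}
\begin{algorithmic}[1]
\Input Depth $d$, look-ahead $h$, and cells $C_1,\dots,C_n$, each of depth $d$ or $d-1$.
\State For each qubit $i$, create a variable ranging over the cells of depth $d+h$ inside $C_i$.
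\State For each $i$, tabulate the constraint that the chosen cell meets $\Sph$.
\State For each $j\in J$, tabulate consistency with $j$, using Fact~\ref{fact:renegar}.
\State Count the satisfying assignments using Fact~\ref{fact:csp}. Accept if the count is positive.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:solver}
Put $\Gamma_h=2^{O(nh/\sqrt{\log n})}$, with a constant depending only on $k$, and suppose that $p$ has $O(n)$ bits.
\begin{enumerate}[label=(\roman*)]
\item Algorithm~\ref{alg:solver} decides in time $\Gamma_h\poly(L,d)$ whether $C_1\times\dots\times C_n$ contains a $J$-consistent box of depth $d+h$.
\item If a box of depth $d-1$ contains $P$ promising boxes of depth $d$, they can be listed in time $(1+P)\,\Gamma_h\poly(L,d)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each domain has at most $8^{h+1}$ elements, whatever the value of $d$. There are at most $5n$ constraints, each of width at most $B=3k(h+1)$. Their tables take time $2^B\poly(L,d)$ to compute, and Fact~\ref{fact:csp} with $\Lambda=5nB$ gives (i).

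For (ii), refine the qubits one at a time. At each step try the eight subcells, and continue with those that Algorithm~\ref{alg:solver} accepts. Every accepted partial refinement extends to a promising box of depth $d$. So there are at most $nP$ accepted partial refinements, and at most $8(1+nP)$ calls.
\end{proof}

\section{Main architecture (Proof of Theorem~\ref{thm:main})}\label{sec:main}

Algorithm~\ref{alg:search} follows the promising boxes downwards. It stops when none is left or when one of them yields a solution. To \emph{round} a box is to take, in each of its $3n$ coordinate intervals, a fraction of least denominator. Continued fractions do this in polynomial time.

\begin{algorithm}[h]
\caption{Search with look-ahead $h$}\label{alg:search}
\begin{algorithmic}[1]
\Input An instance, the set $J$, and $h$.
\State Draw the shifts with $p=2^{h+1}+1$.
\State Let $\mathcal{L}$ consist of the root if it is promising, and be empty otherwise.
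\For{$d=0,1,2,\dots$}
\State Delete from $\mathcal{L}$ every box that is inconsistent with some $j\in[m]$.\label{line:prune}
\State If $\mathcal{L}$ is empty, \Return UN-PRODSAT.
\State Round each box of $\mathcal{L}$. If this gives a solution, \Return PRODSAT and the solution.
\State Replace $\mathcal{L}$ by the promising boxes of depth $d+1$ inside its members.
\EndFor
\end{algorithmic}
\end{algorithm}

Any answer of Algorithm~\ref{alg:search} is correct. A PRODSAT answer is verified in exact arithmetic. If there is a solution, choose a nested sequence of boxes containing it, one of each depth. Each of them is promising and consistent with every constraint, so $\mathcal{L}$ never becomes empty.

Let $P_d$ be the number of promising boxes of depth $d$. By Proposition~\ref{prop:solver}, a run that stops by round $D$ takes time at most
\begin{equation}\label{eq:time}
\Bigl(1+\sum_{d=1}^DP_d\Bigr)\,\Gamma_h\poly(L,D).
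\end{equation}

The full algorithm tries all values of $h$, so it need not know $\gamma$ or $\sigma$. It also uses the following criterion.

\begin{fact}[Laumann et al.~{\cite[Theorem 1]{laumann}}; see also~\cite{aldi}]\label{fact:sdr}
If $\Delta=0$, then there is a solution for every choice of the vectors $v_j$.
\end{fact}

\begin{algorithm}[h]
\caption{PRODSAT-QSAT($k$)}\label{alg:full}
\begin{algorithmic}[1]
\Input An instance on $n$ qubits.
\State Compute a maximum matching. If $\Delta=0$, \Return PRODSAT.
\State Compute $J$ by Lemma~\ref{lem:sparse}.
\State Interleave the steps of the following computations, and \Return the first answer:
\Statex \qquad (a) Algorithm~\ref{alg:search}, for each $h=1,\dots,n$;
\Statex \qquad (b) the test of Fact~\ref{fact:renegar} for $\sum_ja_j(x)^2=0$ and $\sum_i(\norm{x_i}^2-1)^2=0$ over $\mathbb{R}^{3n}$.
\end{algorithmic}
\end{algorithm}

Computation (b) is correct and takes time $2^{O(n)}\poly(L)$. Together with Fact~\ref{fact:sdr}, this proves the first sentence of Theorem~\ref{thm:main} and part (i). For the other parts we may assume that $n$ is large in terms of $k,\gamma,\sigma$, and it is enough to exhibit one value of $h$ for which Algorithm~\ref{alg:search} is fast. Put
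\[ b=\lceil\log(5(k+1)/\sigma)\rceil. \]

\subsection{Smooth instances}

We prove part (ii). By Lemma~\ref{lem:sparse}, some $I\subseteq J$ has $|I|\ge\nu+\gamma n$, where $\nu=|N(I)|$. Let $\eps=2^{-q}$ with $q=b+\lceil(b+1)/\gamma\rceil$.

Lemma~\ref{lem:net} gives an $\eps$-net of $\Sph$ with at most $25/\eps^2$ points. Suppose that there is an $\eps$-solution. Moving its qubits in $N(I)$ to the net gives a state $y$ with $a_j(y)\le(k+1)\eps$ for all $j\in I$, by Lemma~\ref{lem:lip}. By independence and smoothness, such a $y$ exists with probability at most
\[ \Bigl(\frac{25}{\eps^2}\Bigr)^{\nu}\Bigl(\frac{(k+1)\eps}{\sigma}\Bigr)^{2(\nu+\gamma n)}\le4^{bn}(2^b\eps)^{2\gamma n}\le4^{-n}. \]
Take $h=q+\kappa$, which is a constant. If there is no $\eps$-solution, then by \eqref{eq:consistent} the root is not promising. The search then answers UN-PRODSAT after a single call to the theory solver. This proves (ii).

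\subsection{Instances that are smooth around a state}

We now assume the hypotheses of part (iii), so that $J$ is $\gamma$-rigid. Define
\[ \theta=\frac1{\log n},\qquad
\beta=\log\frac{18\cdot16^b}{\gamma\theta},\qquad
g=\Bigl\lceil\frac\beta\gamma\ln\frac{2\beta}\theta\Bigr\rceil,\qquad
M=\frac{4\theta n}\gamma. \]
Then $\beta\ge3$ and $g=O((\log\log n)^2)$, and $g+M<n$ for large $n$.

The plan is to show that every $\eps$-solution has $T(x,2^g\eps)\le M$, however small $\eps$ is. A uniform net would be far too large for this. We use a separate net for each pattern of levels, in the spirit of the decompositions of the sphere in random matrix theory~\cite{rv}. Raising one level multiplies the size of the net by $4$, while rigidity makes the probability of success fall by about $4^{1+\gamma}$.

\begin{lemma}\label{lem:onescale}
Fix $0<\eps\le1$. With probability at least $1-2^{-\theta n}$, every $\eps$-solution $x$ with $\max_i\ell_i(x,\eps)\le n$ satisfies
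\begin{equation}\label{eq:onescale}
\gamma\,T(x,\eps)\le\beta\,u(x,\eps)+3\theta n.
\end{equation}
\end{lemma}
\begin{proof}
Fix a vector of levels $\ell\in\{0,\dots,n\}^n$, with sum $T$ and with $u$ non-zero entries. We bound the probability that some $\eps$-solution has these levels at scale $\eps$.

If $\ell_i=0$, let $Y_i=\{x_i^*\}$. Otherwise let $Y_i$ be an $\eps$-net of
\[ \{y\in\Sph:2^{\ell_i-1}\eps<\norm{y-x_i^*}\le2^{\ell_i}\eps\}, \]
with $|Y_i|\le9\cdot4^{\ell_i}$ by Lemma~\ref{lem:net}. The set $Y=\prod_iY_i$ is not random and has at most $9^u4^T$ elements. An $\eps$-solution with levels $\ell$ is within $\eps$ of some $y\in Y$ on every qubit. By Lemma~\ref{lem:lip}, that $y$ satisfies
\begin{equation}\label{eq:netpoint}
a_j(y)\le(k+1)\eps\qquad\text{for all }j\in J.
\end{equation}

Fix $y\in Y$ and let $\lambda_j=\max_{i\in S_j}\ell_i$. If $\lambda_j>b$, then $\delta_j(y)>2^{\lambda_j-1}\eps$. So \eqref{eq:netpoint} implies $a_j(y)\le t\,\delta_j(y)$ for $t=2(k+1)2^{-\lambda_j}\ge2^{-n}$. This event has probability at most $(t/\sigma)^2\le4^{b-\lambda_j}$. By independence, \eqref{eq:netpoint} holds with probability at most $4^{-R}$, where $R=\sum_{j\in J}\max\{\lambda_j-b,0\}$. Applying rigidity to each set $\{i:\ell_i\ge r\}$ gives
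\[ R=\sum_{r>b}\#\{j\in J:\lambda_j\ge r\}\ge(1+\gamma)\sum_{r>b}\#\{i:\ell_i\ge r\}\ge(1+\gamma)(T-bu). \]
Since $\gamma\le1$, an $\eps$-solution with levels $\ell$ exists with probability at most
\[ 9^u\,4^T\,4^{-(1+\gamma)(T-bu)}\le(9\cdot16^b)^u\,2^{-2\gamma T}. \]

If $\ell$ violates \eqref{eq:onescale}, then $2^{-2\gamma T}\le2^{-3\theta n}2^{-\beta u}2^{-\gamma T}$. We sum the resulting bound over all $\ell$, one coordinate at a time. Using $\sum_{r\ge1}2^{-\gamma r}\le2/\gamma$, the total is at most
\[ 2^{-3\theta n}\Bigl(1+9\cdot16^b\,2^{-\beta}\cdot\frac2\gamma\Bigr)^n=2^{-3\theta n}(1+\theta)^n\le2^{-\theta n}.\qedhere \]
\end{proof}

Inequality \eqref{eq:onescale} by itself allows $T$ to be much larger than $n$. But an $\eps$-solution is also a $2\eps$-solution, and by \eqref{eq:double} the inequality forces $T$ to contract each time the scale is doubled.

\begin{lemma}\label{lem:localise}
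Let $E\ge0$ be an integer. With probability at least $1-(E+1)2^{-\theta n}$, the following holds for every power of two $\eps\ge2^{-E}$: each $\eps$-solution $x$ has $T(x,2^g\eps)\le M$.
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:onescale} at the scales $2^{-E},\dots,1$. At scales of $2$ or more all levels vanish, so \eqref{eq:onescale} holds there too.

Let $x$ be an $\eps$-solution, and suppose first that its levels at scale $\eps$ are at most $n$. Then \eqref{eq:onescale} applies to $x$ at each scale $2^r\eps$ with $r\ge0$. Write $T_r=T(x,2^r\eps)$. From $u\le n$ we get $T_0\le2\beta n/\gamma$. By \eqref{eq:double}, we have $\gamma T_r\le\beta(T_r-T_{r+1})+3\theta n$, that is,
\[ T_{r+1}\le\Bigl(1-\frac\gamma\beta\Bigr)T_r+\frac{3\theta n}\beta. \]
Iterating $g$ times gives
\[ T_g\le\exp\Bigl(-\frac{\gamma g}\beta\Bigr)\frac{2\beta n}\gamma+\frac{3\theta n}\gamma\le M. \]

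Suppose now that some level exceeds $n$. Double the scale until the largest level is exactly $n$, and call this scale $\eps'$. The first case applies at $\eps'$ and gives $n-g\le T(x,2^g\eps')\le M$. This contradicts $g+M<n$, so the second case does not occur.
\end{proof}

We can now prove part (iii). Choose
\[ h=g+\kappa+\lceil\log(1/\theta)\rceil=O((\log\log n)^2),\qquad D=2L+2k+3, \]
and assume the conclusion of Lemma~\ref{lem:localise} with $E=D+h=O(L)$.

\emph{Few boxes are promising.} Let $1\le d\le D$. By \eqref{eq:consistent}, a promising box of depth $d$ contains a $2^{\kappa-d-h}$-solution $x$. Hence
\begin{equation}\label{eq:near}
T(x,\rho_d)\le M,\qquad\text{where }\rho_d=2^{g+\kappa-d-h}\le\theta2^{-d}.
\end{equation}
Lemma~\ref{lem:boxes} applies, since $p>2^{h+1}\ge2/\theta$. The number of boxes that contain a state satisfying \eqref{eq:near} depends only on $x^*$ and the shifts. By Markov's inequality, except on a further event of probability $2^{-\theta n}$,
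\begin{equation}\label{eq:count}
\sum_{d=1}^DP_d\le2^{\theta n}D\,(128/\theta)^M\exp(4\theta n)=D\cdot2^{O(n\log\log n/\log n)}.
\end{equation}

\emph{If $x^*$ is a solution, the search stops by round $D$.} Unless the search has already stopped, $\mathcal{L}$ has a box containing $x^*$ in round $D$. Its side is $2^{2-D}<2^{-2L}$. Distinct fractions with denominators at most $2^L$ differ by at least $2^{-2L}$. Rounding this box therefore gives $x^*$.

\emph{If $x^*$ is not a solution, the search also stops by round $D$.} Take $j\in[m]$ with $a_j(x^*)>0$. The number $a_j(x^*)^2$ is rational with denominator at most $2^{2L+k}$, so $a_j(x^*)\ge2^{-L-k}$. By \eqref{eq:near} and $M<n$, each promising box of depth $D$ contains a state within $2^{n-D}$ of $x^*$ on every qubit. All states $y$ in the box are then within $2^{n-D}+7\cdot2^{-D}\le2^{n+3-D}$ of $x^*$ on every qubit. Lemma~\ref{lem:lip} and $n\le L$ give
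\[ a_j(y)\ge2^{-L-k}-k\,2^{n+3-D}\ge2^{-L-k}-k\,2^{-L-2k}>0. \]
So line~\ref{line:prune} deletes every box in round $D$, and the answer is UN-PRODSAT.

Substituting \eqref{eq:count} into \eqref{eq:time} gives the time $2^{O(n(\log\log n)^2/\sqrt{\log n})}\poly(L)$. The total failure probability is at most $(E+2)2^{-\theta n}=O(L)2^{-n/\log n}$. Theorem~\ref{thm:main} is proved.\qed

\subsection{Regarding the need for noise}

Removing the randomness from part (iii) would have a strong consequence. The reduction below performs arithmetic with qubit constraints, as is also done in~\cite{aldi}.

\begin{proposition}\label{prop:subset}
Let $k\ge3$. Suppose that PRODSAT-QSAT($k$) can be solved in time $2^{o(n)}\poly(L)$ on all $(1/k)$-rigid instances. Then Subset Sum on $N$ integers can be solved in time $2^{o(N)}$ times a polynomial in the input length.
\end{proposition}
\begin{proof}
Let the integers be $w_1,\dots,w_N$, with $N\ge k$, and let the target be $t$. Write a qubit $q$ as $q_0\ket0+q_1\ket1$, and call $q_1/q_0\in\mathbb{C}\cup\{\infty\}$ its value. Use qubits $f^r,g^r$ for $1\le r\le N$ and $s^r$ for $0\le r\le N$. For $1\le r\le N$ impose
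\[ f^r_1g^r_0=f^r_0g^r_1,\qquad f^r_1(g^r_1-g^r_0)=0,\qquad
s^r_1s^{r-1}_0f^r_0=s^r_0\,(s^{r-1}_1f^r_0+w_rs^{r-1}_0f^r_1). \]
Also impose $s^0_1=0$ and $s^N_1=t\,s^N_0$.

The first two equations say that $f^r$ and $g^r$ have the same value, and that it is $0$ or $1$. By induction, the value of $s^r$ is finite and equals the sum of those $w_i$, $i\le r$, for which $f^i$ has value $1$. So the system is solvable exactly when some subset sums to $t$.

Each equation is multilinear in at most three qubits. To make it $k$-local, choose further qubits and multiply it by every monomial that takes one coordinate from each of them. At any product state some such monomial is non-zero, so the solutions are unchanged. Finally, repeat each constraint $k+1$ times. The resulting instance has $3N+1$ qubits and is $(1/k)$-rigid.
\end{proof}

\section{Random instances}\label{sec:random}

We have not implemented the algorithm and report no experiments. In this section we compare it with that of~\cite{gll} by proof, on the standard random model.

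Let $k\ge3$ and $\alpha>0$ be fixed. Draw $m=\lfloor\alpha n\rfloor$ supports independently and uniformly. Draw each $v_j$ from the Haar measure, and round its real and imaginary parts towards zero to $O(n)$ bits, so that $v_j$ moves by at most $2^{-n}$. Before rounding, $a_j(y)^2$ has the distribution $\mathrm{Beta}(1,2^k-1)$, so $\Pr[a_j(y)\le t]\le2^kt^2$. Given the supports, the rounded instance is therefore $2^{-k/2-1}$-smooth.

With high probability (w.h.p.), $\Delta=0$ if $\alpha<\adc(k)$ and $\Delta>0$ if $\alpha>\adc(k)$; see~\cite[Remark 1.2]{lee} and the references there. We also need a standard expansion estimate.

\begin{lemma}\label{lem:expand}
There is $c=c(k,\alpha)>0$ such that, w.h.p., every set $I$ of at most $cn$ constraints has $|N(I)|\ge(k-5/4)|I|$.
\end{lemma}
\begin{proof}
Reveal the $kr$ qubits of $r\le n/k$ given supports one at a time. Whatever the earlier choices, each repeats an earlier qubit with probability at most $kr/n$. A violation needs more than $5r/4$ repeats. So a violating set of size $r$ exists with probability at most
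\[ \binom mr2^{kr}\Bigl(\frac{kr}n\Bigr)^{5r/4}\le\Bigl(3\alpha\,2^kk^{5/4}\Bigl(\frac rn\Bigr)^{1/4}\Bigr)^r. \]
Choose $c\le1/k$ so that the base is at most $1/2$ for $r\le cn$. The sum over $1\le r\le cn$ then tends to zero by dominated convergence.
\end{proof}

\begin{corollary}\label{cor:random}
For every fixed $\alpha\ne\adc(k)$, Algorithm~\ref{alg:full} decides the random instance w.h.p.\ in time $2^{O(n/\sqrt{\log n})}$.
\end{corollary}
\begin{proof}
Below the threshold, Theorem~\ref{thm:main}(i) applies. Above it, fix $\alpha'$ with $\adc(k)<\alpha'<\alpha$. W.h.p.\ the first $\lfloor\alpha'n\rfloor$ constraints include a set $I$ with $|I|>|N(I)|$. Lemma~\ref{lem:expand} forces $|I|>cn$. Applied to a subset of size $\lfloor cn\rfloor$, it then gives $|N(I)|\ge cn$.

Each later support lies inside $N(I)$ independently, with probability at least $c^k/2$. W.h.p.\ at least $(\alpha-\alpha')c^kn/4$ of them do, and adding them to $I$ shows that $\Delta\ge(\alpha-\alpha')c^kn/4$. Now apply Theorem~\ref{thm:main}(ii).
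\end{proof}

The algorithm of~\cite{gll} describes the region of each qubit by $2D-1$ bits. Call a clause a \emph{blocking clause for $j$} if it uses only bits of qubits in $S_j$, and if it holds under every assignment whose region contains a state satisfying constraint $j$. Every clause that their theory solver supplies is of this kind. If the SAT solver reasons by resolution, as plain CDCL does, an UN-PRODSAT answer yields a resolution refutation of these clauses of size polynomial in the running time.

\begin{proposition}\label{prop:lower}
Fix $k\ge3$, $\alpha>0$ and $D\ge1$. W.h.p.\ over the supports, and for every choice of the vectors $v_j$, every resolution refutation of a set of blocking clauses has size $2^{\Omega(n)}$.
\end{proposition}
\begin{proof}
We use the width method of Ben-Sasson and Wigderson~\cite{bsw}. Assume the conclusion of Lemma~\ref{lem:expand}. For a clause $C$, let $\mu(C)$ be the least size of a set $I$ of constraints whose blocking clauses together imply $C$. Initial clauses have $\mu\le1$, and $\mu$ is subadditive under resolution.

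Every $I$ with $|I|\le cn$ has $\Delta(I)=0$, and hence a solution by Fact~\ref{fact:sdr}. A region containing that solution satisfies all blocking clauses for $I$. So the empty clause has $\mu>cn$, and every refutation contains a clause $C$ with $cn/2<\mu(C)\le cn$. Let $I$ attain $\mu(C)$. The number of qubits lying in exactly one support of $I$ is at least
\[ 2|N(I)|-k|I|\ge(k-5/2)|I|\ge cn/4. \]

Let $i\in S_j$ be such a qubit. By minimality, some assignment falsifies $C$ and satisfies the blocking clauses for $I\setminus\{j\}$. Choose states for the other qubits of $S_j$ in their assigned regions. Constraint $j$ becomes one homogeneous linear equation on $\mathbb{C}^2$, which has a non-zero root. Reset the bits of $i$ to a region containing that root. All blocking clauses for $I$ now hold, so $C$ has become true. Hence $C$ contains a bit of $i$, and the width of $C$ is at least $cn/4$.

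By~\cite{bsw}, if a formula has $\nu$ variables and clauses of width at most $w_0$, and all its refutations have width at least $w\ge w_0$, then they all have size $2^{\Omega((w-w_0)^2/\nu)}$. Here $\nu=n(2D-1)$, $w_0=k(2D-1)$ and $w=cn/4$.
\end{proof}

Above the threshold, then, clause learning at any fixed depth either fails to refute or takes exponential time, and a better solver for single constraints would not change this. On the same instances Algorithm~\ref{alg:full} takes subexponential time.

\section{Conclusions}\label{sec:concl}

We have given an algorithm for PRODSAT-QSAT($k$) that is never inconclusive and that runs in smoothed subexponential time, with polynomial dependence on the bit length. The subexponential CSP algorithm is only ever asked about $O((\log\log n)^2)$ bits per qubit. Higher precision comes from repeating such questions at finer scales, which is affordable because all approximate solutions concentrate near one state.

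The result is asymptotic. It relies on Fact~\ref{fact:csp} and inherits the very large constants of that algorithm. Three cases remain without a subexponential bound: hypergraphs of small positive deficiency, such as $\Delta=1$; noise of inverse-polynomial size; and the worst case, where Proposition~\ref{prop:subset} shows that Subset Sum would have to be solved first.

\end{document}
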